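\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hf}{\tfrac12}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sh}{\hat S}
\newcommand{\bF}{\mathbf F}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}

\title[Tensor products of discrete series by a cyclic vector]{Tensor products of positive and negative discrete series representations by a cyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

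\begin{document}

\begin{abstract}
Groenevelt and Koelink decomposed the tensor product of a positive and a negative discrete series representation of $\su(1,1)$ for all values of the parameters, with continuous dual Hahn polynomials as Clebsch-Gordan coefficients. We give a short, self-contained proof of their theorem. The tensor product has a cyclic vector, so it is determined by one sequence of moments, and these moments are matched with those of the spectral measure by one contour shift and a telescoping sum. The discrete terms are treated together with the direct integral. No Jacobi operators, orthogonality relations or contiguous relations are needed. We also give a short derivation of their bilinear generating function for the Meixner polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Clebsch-Gordan coefficients are one of the main ways in which hypergeometric orthogonal polynomials enter representation theory, see \cite{VK}. This paper is about the Clebsch-Gordan problem for $\pi^+_{k_1}\otimes\pi^-_{k_2}$, the tensor product of a lowest weight and a highest weight unitary representation of $\su(1,1)$. For the group case we refer to Puk\'anszky \cite{Puk} and Repka \cite{Rep}. For small parameters a complementary series representation appears, see Neretin \cite{N0} and, for $k_1=k_2$, \O rsted and Zhang \cite{OZ}, who also obtained continuous dual Hahn polynomials. The complete answer for all $k_1,k_2>0$, with the Clebsch-Gordan coefficients, is the theorem of Groenevelt and Koelink \cite[Thm.~2.2]{GK}.

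The proof in \cite{GK} recognizes the Casimir operator, on each weight space, as the Jacobi operator of a family of continuous dual Hahn polynomials. It takes from the literature their recurrence relation, Wilson's orthogonality relations \cite{Wil} with the discrete masses, and the determinacy of the moment problem. Two contiguous relations are then derived to show that the diagonalizations on different weight spaces fit together. This is written out when there are no discrete terms. Tomasini and \O rsted \cite{TO} later found the discrete part of this and of more general tensor products from asymptotics of hypergeometric functions.

Our proof works with the single vector $e_0\otimes e_0$. This vector is cyclic, so the intertwiner is forced, and all that has to be checked is that a certain measure has the right moments. In a suitable basis of polynomials all these moments equal $1$, and they are all instances of one integral, whose integrand is a difference $G(t+1)-G(t)$ times a periodic function. The point masses are differences of the same function $G$, so they telescope. Apart from standard properties of the $\Ga$-function, the analysis used is the residue theorem and the injectivity of the Fourier transform. The continuous dual Hahn polynomials come out of the binomial theorem, and their orthogonality is a consequence of the proof.

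Several of the ideas are known. Decomposing a representation by way of a cyclic vector is the Gelfand-Naimark-Segal argument, and it is the usual approach to canonical representations, see van Dijk and Hille \cite{DH} and Neretin \cite{N2}. In \cite{N2} the additional terms come from residues, under analytic continuation in the parameter. That each weight space is cyclic for the Casimir operator is shown in \cite[\S4]{TO}. Our binomial expansion is the algebraic form of the one in \cite[Lemma~4.2]{N1}. The integral in proposition \ref{mass} is a degenerate case of the de Branges-Wilson integral \cite{dB}, \cite{Wil}, and shifting a contour by a period is a classical way to evaluate such integrals. What we add is the reduction of the whole theorem to this elementary case, and the telescoping treatment of the discrete terms.

In section 2 we prove the decomposition theorem. In section 3, which does not depend on that theorem, we prove the bilinear generating function \cite[Thm.~3.6]{GK} by a change of variable on the unit circle. The Poisson kernel of \cite[\S4]{GK} is not discussed.

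\section{Decomposition of the tensor product}
In this section we first fix the representations and the measures, and we compute the total mass of one measure. Then we study the cyclic vector and deduce the decomposition.

\subsection{The Lie algebra $\su(1,1)$}
We use the conventions of \cite{GK}. The generators satisfy
\[
[H,B]=2B,\quad [H,C]=-2C,\quad [B,C]=H,\qquad H^*=H,\quad B^*=-C .
\]
Let $U$ be the universal enveloping algebra. In place of the Casimir element $\Omega$ we use the central element
\begin{equation}\label{Y}
Y=\Omega-\tfrac14=-CB-\tfrac14(H+1)^2=-BC-\tfrac14(H-1)^2 .
\end{equation}
The representations below act on finite linear combinations of an orthonormal basis $\{e_n\}$. We give $H$ and one of $B$, $C$; the other follows from $B^*=-C$. For $k>0$ the positive and negative discrete series act on $\ell^2(\Z_{\ge0})$ by
\begin{align*}
\pi_k^+&:& He_n&=2(k+n)e_n, & Be_n&=\sqrt{(n+1)(2k+n)}\,e_{n+1},\\
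\pi_k^-&:& He_n&=-2(k+n)e_n, & Ce_n&=\sqrt{(n+1)(2k+n)}\,e_{n+1}.
\end{align*}
For $0\le\eps<1$ the principal series $\pi^{\rho,\eps}$ and the complementary series $\pi^{\la,\eps}$ act on $\ell^2(\Z)$ by
\[
He_n=2(\eps+n)e_n,\qquad Be_n=\sqrt{y+(n+\eps+\hf)^2}\;e_{n+1}.
\]
Here $y=\rho^2$ with $\rho>0$, respectively $y=-(\la+\hf)^2$ with $-\hf<\la<\max(-\eps,\eps-1)$.

\subsection{The continuous dual Hahn measure}
Throughout $y=-t^2$, and a double sign stands for the product over both signs. Thus $\Ga(\al\pm t)=\Ga(\al+t)\Ga(\al-t)$ and
\[
(\al\pm t)_n=\prod_{j=0}^{n-1}\big(y+(\al+j)^2\big).
\]
The continuous dual Hahn polynomials and their normalized versions are
\begin{align*}
S_n(y;\al,\be,\ga)&=(\al+\be)_n(\al+\ga)_n\sum_{j=0}^n\frac{(-n)_j\,(\al\pm t)_j}{j!\,(\al+\be)_j(\al+\ga)_j},\\
\Sh_n(y;\al,\be,\ga)&=\frac{(-1)^nS_n(y;\al,\be,\ga)}{\sqrt{n!\,(\al+\be)_n(\al+\ga)_n(\be+\ga)_n}} .
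\end{align*}

Let $\al,\be,\ga$ be real numbers with positive pairwise sums, so that at most one of them is negative. We attach to this unordered triple a positive measure $m_{\al,\be,\ga}$ on $\R$. If $\al$ is the smallest of the three, then
\begin{multline}\label{measure}
\Ga(\al+\be)\Ga(\al+\ga)\Ga(\be+\ga)\int f\,dm_{\al,\be,\ga}\\
=\frac1{2\pi}\int_0^\infty f(\rho^2)\frac{\Ga(\al\pm i\rho)\Ga(\be\pm i\rho)\Ga(\ga\pm i\rho)}{\Ga(\pm2i\rho)}\,d\rho
+\sum_t f(-t^2)\,\frac{2t\,\Ga(\be\pm t)\Ga(\ga\pm t)}{\Ga(1-\al\pm t)},
\end{multline}
where $t$ runs over the positive numbers among $-\al,-\al-1,\dots$. The density is bounded, and by Stirling's formula it is $O(\rho^Ne^{-\pi\rho})$ for some $N$ as $\rho\to\infty$. From $\Ga(s+1)=s\Ga(s)$ we get
\begin{equation}\label{shift}
(\al\pm t)_n\,dm_{\al,\be,\ga}=(\al+\be)_n(\al+\ga)_n\,dm_{\al+n,\be,\ga},
\end{equation}
whether or not $\al$ is the smallest parameter. Indeed, take $n=1$. The factor $y+\al^2$ turns $\Ga(\al\pm t)$ into $\Ga(\al+1\pm t)$. If $\al<0$, it also removes the mass at $t=-\al$, and turns $1/\Ga(1-\al\pm t)$ into $1/\Ga(-\al\pm t)$ in the other masses.

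\begin{prop}\label{mass}
If $a+c=1$, $a+b>0$ and $b+c>0$, then $m_{a,b,c}$ has total mass $1$.
\end{prop}

\begin{proof}
We may assume $a\le c$. Put
\[
G(t)=\Ga(b+t)\Ga(b+1-t),\qquad \phi(t)=\pi\cot\pi(a+t).
\]
We must show that for $f=1$ the right hand side of \eqref{measure} equals $\Ga(a+b)\Ga(b+c)=G(1-a)$. The functional equation and the reflection formula for the $\Ga$-function give
\begin{equation}\label{two}
2t\,\Ga(b\pm t)=G(t+1)-G(t),\qquad
\frac{\Ga(a\pm t)\Ga(c\pm t)}{\Ga(\pm2t)}=2t\big(\phi(t)-\phi(-t)\big).
\end{equation}
Since $\phi$ has period $1$, the integral term in \eqref{measure} is
\[
I=\frac1{2\pi i}\int_{i\R}\big(G(t+1)-G(t)\big)\phi(t)\,dt
=\frac1{2\pi i}\Big(\int_{1+i\R}-\int_{i\R}\Big)G(t)\phi(t)\,dt .
\]
As $G$ decays exponentially in the strip $0\le\operatorname{Re}t\le1$, $I$ is the sum of the residues of $G\phi$ in this strip. If $a\in\Z$ or $b=0$ (these exclude each other), there may be simple poles at $t=0,1$. The integrals are then principal values, and these poles count half.

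First let $b\ge0$, and let $t_0\in(0,1]$ be congruent to $-a$ modulo $1$. Then $I=G(t_0)$, the residue at the pole of $\phi$. This includes the boundary cases: for $a\in\Z$ we get $\hf(G(0)+G(1))=G(1)$, and for $b=0$ the additional residues $\phi(0)$ and $-\phi(1)$ cancel. The sum in \eqref{measure} runs over $t=t_0,t_0+1,\dots,-a$, and is empty if $a\ge0$. Since $c=1-a$, its terms are $2t\,\Ga(b\pm t)=G(t+1)-G(t)$. So it equals $G(1-a)-G(t_0)$, and the total is $G(1-a)$.

Now let $b<0$, so that $0<-b<1-a<1+b<1$. The pole of $\phi$ at $1-a$ contributes $G(1-a)$. By \eqref{two} the poles of $G$ at $-b$ and $1+b$ contribute
\[
\Ga(2b+1)\big(\phi(-b)-\phi(b)\big)=-\frac{\Ga(a\pm b)\Ga(c\pm b)}{\Ga(-2b)} .
\]
This cancels the only term, $t=-b$, of the sum in \eqref{measure}.
\end{proof}

\subsection{The cyclic vector and the decomposition}
Let $0<k_1\le k_2$, and from now on put
\begin{equation}\label{abc}
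a=k_1-k_2+\hf,\qquad b=k_1+k_2-\hf,\qquad c=k_2-k_1+\hf ,
\end{equation}
so that $a+b=2k_1$, $b+c=2k_2$ and $a+c=1$. We write $m=m_{a,b,c}$. We identify the algebraic tensor product with $\C[z,w]$ by
\begin{equation}\label{basis}
e_{n_1}\otimes e_{n_2}=\sqrt{\frac{(2k_1)_{n_1}(2k_2)_{n_2}}{n_1!\,n_2!}}\;z^{n_1}w^{n_2}.
\end{equation}
Then $\pi^+_{k_1}\otimes\pi^-_{k_2}$ is given by
\[
H=2z\partial_z-2w\partial_w+2a-1,\quad
B=z^2\partial_z+2k_1z-\partial_w,\quad
C=w^2\partial_w+2k_2w-\partial_z .
\]
Let $\one=e_0\otimes e_0$ be the constant polynomial, and put
\[
D=1-zw,\qquad Q_n(y)=\frac{(b\pm t)_n}{(2k_1)_n(2k_2)_n}.
\]

\begin{prop}\label{cyclic}
For $n,p\in\Z_{\ge0}$,
\begin{equation}\label{zD}
z^pD^n=\frac{B^pQ_n(Y)\one}{(2k_1+n)_p},\qquad
w^pD^n=\frac{C^pQ_n(Y)\one}{(2k_2+n)_p}.
\end{equation}
Moreover $U\one=\C[z,w]$, and $\inprod{f(Y)\one}{\one}=\int f\,dm$ for every polynomial $f$.
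\end{prop}

\begin{proof}
Differentiation gives
\[
B(z^pD^n)=(2k_1+n+p)z^{p+1}D^n,\qquad C(w^pD^n)=(2k_2+n+p)w^{p+1}D^n .
\]
Since $HD^n=(2a-1)D^n$ and $C(zD^n)=zC(D^n)-D^n$, we find from \eqref{Y}
\begin{align*}
YD^n&=-a^2D^n-(2k_1+n)\big((2k_2+n)zw-1\big)D^n\\
&=(2k_1+n)(2k_2+n)D^{n+1}-(b+n)^2D^n .
\end{align*}
Hence $D^n=Q_n(Y)\one$, and \eqref{zD} follows. The polynomials in \eqref{zD} span $\C[z,w]$, so $\one$ is cyclic. Finally,
\[
\inprod{Q_n(Y)\one}{\one}=\inprod{D^n}{\one}=1=\int dm_{a,b+n,c}=\int Q_n\,dm
\]
by proposition \ref{mass} and \eqref{shift}, and the $Q_n$ form a basis of $\C[y]$.
\end{proof}

Let $L$ be the integer for which $\eps=k_1-k_2+L$ lies in $[0,1)$, and let $\la=-k_1-k_2$. To each $y>0$ and each mass point $y$ of $m$ we attach a representation $\pi_y$ and vectors $u_p$, $p\in\Z$, as follows:
\[
\begin{array}{lll}
y=\rho^2,\ \rho>0: & \pi_y=\pi^{\rho,\eps}, & u_p=e_{p-L},\\[2pt]
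y=-b^2,\ b<0: & \pi_y=\pi^{\la,\eps}, & u_p=e_{p-L},\\[2pt]
y=-(a+j)^2,\ j\in\Z_{\ge0},\ a+j<0:\quad & \pi_y=\pi^-_{k_2-k_1-j},\quad & u_p=(-1)^{j-p}e_{j-p}.
\end{array}
\]
In the last line $u_p=0$ for $p>j$. In the second line $\la$ is in the complementary range, since $-\hf<\la<k_1-k_2$. In all three cases $Y$ acts as the scalar $y$, and whenever $u_p\neq0$,
\begin{equation}\label{fibre}
\begin{gathered}
Hu_p=(2a-1+2p)u_p,\\
Bu_p=\sqrt{y+(a+p)^2}\;u_{p+1},\qquad Cu_p=-\sqrt{y+(c-p)^2}\;u_{p-1}.
\end{gathered}
\end{equation}
For the last line this is the identity $y+(a+p)^2=n(2k+n-1)$, where $n=j-p$ and $k=k_2-k_1-j$. We also put
\begin{align*}
m_p&=m_{a+p,b,c}, & \Sh_n(y;p)&=\Sh_n(y;b,a+p,c), & &p\ge0,\\
m_p&=m_{a,b,c-p}, & \Sh_n(y;p)&=\Sh_n(y;b,a,c-p), & &p\le0.
\end{align*}

\begin{thm}[Groenevelt and Koelink]\label{main}
Let $0<k_1\le k_2$. Then $\pi^+_{k_1}\otimes\pi^-_{k_2}$ is unitarily equivalent to
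\begin{align*}
&\int_{(0,\infty)}^\oplus\pi^{\rho,\eps}\,d\rho &&\text{if } k_1-k_2\ge-\hf \text{ and } k_1+k_2\ge\hf,\\
&\int_{(0,\infty)}^\oplus\pi^{\rho,\eps}\,d\rho\ \oplus\ \pi^{\la,\eps} &&\text{if } k_1+k_2<\hf,\\
&\int_{(0,\infty)}^\oplus\pi^{\rho,\eps}\,d\rho\ \oplus\bigoplus_{0\le j<k_2-k_1-\frac12}\pi^-_{k_2-k_1-j} &&\text{if } k_1-k_2<-\hf .
\end{align*}
With $p=n_1-n_2$ and $n=\min(n_1,n_2)$, a unitary intertwiner is given by
\begin{equation}\label{CG}
\La(e_{n_1}\otimes e_{n_2})=(-1)^{n_2}\int_\R\Sh_n(y;p)\,u_p\,dm_p^{1/2}(y).
\end{equation}
\end{thm}

Here $\int f u_p\,dm_p^{1/2}$ is the vector whose component in $\pi_y$ is $f(y)u_p$, multiplied by the square root of the density of $m_p$ with respect to $d\rho$ if $y=\rho^2>0$, and by the square root of $m_p(\{y\})$ if $y<0$. As in \cite{GK}, the intertwining relations hold on the finite linear combinations of the vectors $e_{n_1}\otimes e_{n_2}$.

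\begin{proof}
Let $\mathcal H$ be the space of $\int^\oplus\pi_y\,dm(y)$. Its elements are the sums $\sum_pf_p(y)u_p$, with squared norm $\sum_p\int|f_p|^2\|u_p\|^2dm$, and $U$ acts pointwise in $y$. Multiplication by the square root of the density and of the masses of $m$ identifies $\mathcal H$ with the space in the theorem, in each of the three cases.

Let $\xi=u_0\in\mathcal H$, and put $\omega_p=(dm_p/dm)^{1/2}$. By \eqref{fibre} and \eqref{shift} we have for $p\ge0$
\begin{equation}\label{xi}
\begin{aligned}
B^p\xi&=\sqrt{(a\pm t)_p}\;u_p=\sqrt{p!\,(2k_1)_p}\;\omega_pu_p,\\
(-C)^p\xi&=\sqrt{(c\pm t)_p}\;u_{-p}=\sqrt{p!\,(2k_2)_p}\;\omega_{-p}u_{-p}.
\end{aligned}
\end{equation}
In particular $\omega_p(y)>0$ exactly when $u_p\ne0$. Under the identification above, $f\omega_pu_p$ becomes $\int fu_p\,dm_p^{1/2}$.

\emph{The intertwiner.} The algebra $U$ is spanned by the elements $B^pY^nH^l$ and $C^pY^nH^l$, since by \eqref{Y} their span is stable under left multiplication by $H$, $B$ and $C$. As the measures $m_p$ have finite moments, \eqref{xi} shows that $U\xi\subset\mathcal H$. The action on $U\xi$ respects the $*$-structure because each $\pi_y$ does. We claim that
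\[
\inprod{X\one}{\one}=\inprod{X\xi}{\xi},\qquad X\in U.
\]
It suffices to check this on the spanning elements. Both $\one$ and $\xi$ are eigenvectors of $H$ for the eigenvalue $2a-1$. For $p>0$ both sides vanish, since different weight spaces are orthogonal, and for $p=0$ the claim is proposition \ref{cyclic}. Replacing $X$ by $X^*X$ gives $\|X\one\|=\|X\xi\|$. Therefore
\[
\La:X\one\mapsto X\xi
\]
is a well defined isometry on $U\one=\C[z,w]$, and it intertwines by construction. We extend it by continuity.

\emph{The Clebsch-Gordan coefficients.} Let $p\ge0$. We expand $z^{n+p}w^n=z^p(1-D)^n$ by the binomial theorem and apply \eqref{zD}. Since $(2k_1)_j(2k_1+j)_p=(2k_1)_p(2k_1+p)_j$, we get
\[
\La(z^{n+p}w^n)=\sum_{j=0}^n\frac{(-n)_j\,(b\pm t)_j}{j!\,(2k_1+p)_j(2k_2)_j}\,\frac{B^p\xi}{(2k_1)_p}
=\frac{S_n(y;b,a+p,c)}{(2k_1)_{n+p}(2k_2)_n}\,B^p\xi .
\]
By \eqref{basis} and \eqref{xi} this reads $\La(e_{n+p}\otimes e_n)=(-1)^n\Sh_n(y;p)\omega_pu_p$. Interchanging $(z,k_1,a,B)$ and $(w,k_2,c,C)$ gives $\La(e_n\otimes e_{n+p})=(-1)^{n+p}\Sh_n(y;-p)\omega_{-p}u_{-p}$, the extra sign coming from \eqref{xi}. This proves \eqref{CG}.

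\emph{Surjectivity.} The map $f\mapsto f\omega_pu_p$ is unitary from $L^2(m_p)$ onto the $p$-th weight space of $\mathcal H$, and it sends polynomials into the range of $\La$. So it remains to show that a function $g\in L^2(m_p)$ orthogonal to all polynomials is zero. By the Cauchy-Schwarz inequality and the decay of the density,
\[
F(s)=\int g(y)\cos(s\sqrt y)\,dm_p(y)
\]
is holomorphic for $|\operatorname{Im}s|<\pi/2$. All its derivatives vanish at $0$, so $F=0$. For real $s$ the continuous part of $m_p$ contributes the cosine transform of an integrable function, which is bounded. The mass points contribute multiples of $\cosh(st)$ for finitely many distinct $t>0$. Letting $s\to\infty$ shows that $g$ vanishes at the mass points. Then $g=0$ by the injectivity of the cosine transform.
\end{proof}

\begin{rem}
(i) Since $\La$ is unitary, the polynomials $\Sh_n(\cdot\,;p)$ form an orthonormal basis of $L^2(m_p)$. Expanding $f\in L^2(m_p)$ in this basis gives the inversion formula
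\[
\La^{-1}\int f u_p\,dm_p^{1/2}=\sum_{n_1-n_2=p}(-1)^{n_2}\Big(\int f(y)\,\Sh_{\min(n_1,n_2)}(y;p)\,dm_p(y)\Big)\,e_{n_1}\otimes e_{n_2}.
\]

(ii) Formula \eqref{CG} is the formula of \cite[Thm.~2.2]{GK} in slightly different notation. The parameters of $\Sh_n$ are listed there in another order, which is immaterial because $S_n$ is symmetric in its three parameters \cite[Cor.~3.3.5]{AAR}. The vector $u_p$ is written $e_{p-L}$ in all summands. The measures $m_p$ and $m_p^{1/2}$ are called $d\mu^2(\cdot\,;p)$ and $d\mu(\cdot\,;p)$. To compare the masses, put $t=-\al-j$ in \eqref{measure} and use, for $\be$ and likewise for $\ga$,
\[
\Ga(\be\pm t)=\frac{(-1)^j\,\Ga(\be\pm\al)\,(\al+\be)_j}{(\al-\be+1)_j},\qquad
\frac{2t}{\Ga(1-\al\pm t)}=\frac{(-1)^j(2\al)_j(\al+1)_j}{j!\,(\al)_j\,\Ga(-2\al)} .
\]
\end{rem}

\section{A bilinear generating function for Meixner polynomials}
In this section we prove the summation formula \cite[Thm.~3.6]{GK}. In \cite{GK} it is deduced from theorem \ref{main} and the spectral theory of the Meixner functions. Groenevelt, Koelink and Rosengren \cite[Thm.~3.1]{GKR} prove a non-polynomial extension by series manipulations. We follow instead the classical method for addition formulas, see \cite{VK}, and use the covariance of a Poisson-type kernel. For $k_1=k_2$ this is the kernel in \cite[\S5]{N3}.

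We keep the notation \eqref{abc}, now for any $k_1,k_2>0$. Let $\bF(\al,\be;\ga;u)={}_2F_1(\al,\be;\ga;u)/\Ga(\ga)$, which is entire in the parameters. The Meixner polynomials are $M_n(x;\be,q)={}_2F_1(-n,-x;\be;1-1/q)$. For $0<r<1$ put $\si(z)=(r-z)/(1-rz)$. We need two standard generating functions, see \cite[\S1.3, \S1.9]{KS}. For $|u|,|z|<1$ and $n\in\Z_{\ge0}$,
\begin{align}
\sum_{j=0}^\infty\frac{S_j(y;\al,\be,\ga)}{j!\,\Ga(\al+\ga+j)}\,u^j&=(1-u)^{t-\be}\,\bF(\al+t,\ga+t;\al+\ga;u),\label{genS}\\
\sum_{x=0}^\infty\frac{(\be)_x}{x!}\,r^{n+x}M_n(x;\be,r^2)\,z^x&=\frac{\si(z)^n}{(1-rz)^\be}.\label{genM}
\end{align}
The Taylor coefficients in \eqref{genS} are entire in $\al,\be,\ga,t$, so it holds for all their values.

\begin{thm}[Groenevelt and Koelink]\label{bilinear}
For $y=-t^2\in\C$, $p\in\Z$, $x_1,x_2\in\Z_{\ge0}$ and $0<q<1$,
\begin{multline*}
S_{x_2}(y;c,b,a+x_1-x_2)\;\bF\Big(a+p+t,\,a+p-t;\,p+x_2-x_1+1;\,\frac q{q-1}\Big)\\
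=\sum_{n\ge\max(0,-p)}C_n\,S_n(y;c,b,a+p)\,M_{n+p}(x_1;2k_1,q)\,M_n(x_2;2k_2,q),
\end{multline*}
where
\[
C_n=(-1)^{x_1+x_2}\,\frac{q^{n+x_1}(1-q)^{2k_1+p}(2k_1)_{x_1}(2k_2)_{x_2}}{n!\,(n+p)!}.
\]
\end{thm}

\begin{proof}
Let $r=\sqrt q$. For $|z|,|w|<1$ we define, using \eqref{genS},
\[
\Phi_p(z,w)=\sum_{n\ge\max(0,-p)}\frac{S_n(y;c,b,a+p)}{n!\,(n+p)!}z^{n+p}w^n
=(1-zw)^{t-b}z^p\,\bF(a+p+t,c+t;p+1;zw).
\]
Assume first that $a+t\notin\Z$. Multiplying two binomial series gives, for $|u|,|v|<1$, $|\zeta|=1$ and $\al\notin\Z$,
\begin{equation}\label{binom}
(1-u/\zeta)^{-\al}(1-v\zeta)^{-\be}=\sum_{d\in\Z}(\al)_d\,u^d\,\bF(\al+d,\be;d+1;uv)\,\zeta^{-d},
\end{equation}
where $(\al)_d=\Ga(\al+d)/\Ga(\al)$. Hence
\begin{equation}\label{kernel}
P(z,w,\zeta):=(1-zw)^{t-b}(1-z/\zeta)^{-a-t}(1-w\zeta)^{-c-t}=\sum_{l\in\Z}(a+t)_l\,\Phi_l(z,w)\,\zeta^{-l}.
\end{equation}
The map $\si$ preserves the disk and the oriented circle, and
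\begin{gather*}
1-\si(z)\si(w)=\frac{(1-q)(1-zw)}{(1-rz)(1-rw)},\\
\si(\zeta)=\frac1{\si(1/\zeta)}=-\zeta\,\frac{1-r/\zeta}{1-r\zeta},\qquad
\frac{\zeta\si'(\zeta)}{\si(\zeta)}=\frac{1-q}{(1-r/\zeta)(1-r\zeta)} .
\end{gather*}
By continuity the first identity may be raised to complex powers factor by factor. Write $(a+t)_p\Phi_p(\si(z),\si(w))$ as the $p$-th Fourier integral of \eqref{kernel}, and replace the integration variable $\zeta$ by $\si(\zeta)$. With
\[
\Psi(z,w)=(1-rz)^{-2k_1}(1-rw)^{-2k_2}\,\Phi_p(\si(z),\si(w))
\]
this gives
\[
(a+t)_p\Psi(z,w)=\frac{(-1)^p}{(1-q)^{b+t}}\oint\zeta^p(1-r/\zeta)^{p+t-c}(1-r\zeta)^{t-a-p}P(z,w,\zeta)\,\frac{d\zeta}{2\pi i\zeta}.
\]
We insert \eqref{binom} and \eqref{kernel}, and use $(a+t)_l\,(c-t-p)_{p-l}=(-1)^{p-l}(a+t)_p$, to obtain
\[
\Psi(z,w)=(1-q)^{-b-t}\sum_{l\in\Z}(-1)^lr^{p-l}\,\bF(c-t-l,a+p-t;p-l+1;q)\,\Phi_l(z,w).
\]
By Pfaff's transformation $\bF(\al,\be;\ga;q)=(1-q)^{-\be}\bF(\ga-\al,\be;\ga;\frac q{q-1})$ this is
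\[
\Psi(z,w)=(1-q)^{-2k_1-p}\sum_{l\in\Z}(-1)^lr^{p-l}\,\bF\Big(a+p+t,a+p-t;p-l+1;\frac q{q-1}\Big)\Phi_l(z,w).
\]
This series and the series defining $\Phi_p$ converge locally uniformly, so the coefficient of $z^{x_1}w^{x_2}$ can be taken term by term. On the right only $l=x_1-x_2$ contributes, and the coefficient in $\Phi_l$ is $S_{x_2}(y;c,b,a+l)/(x_1!\,x_2!)$. On the left, by \eqref{genM}, the coefficient is
\[
\frac{(2k_1)_{x_1}(2k_2)_{x_2}}{x_1!\,x_2!}\sum_n\frac{S_n(y;c,b,a+p)}{n!\,(n+p)!}\,r^{2n+p+x_1+x_2}M_{n+p}(x_1;2k_1,q)M_n(x_2;2k_2,q).
\]
Equating the two gives the theorem for $a+t\notin\Z$. The last display is a Taylor coefficient of $\Psi$ for every $t$, and $\Psi$ is holomorphic in $(t,z,w)$. So the remaining values of $t$ follow by continuity.
\end{proof}

\end{document}
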